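\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{\bf Exponents and profiles of infinity harmonic functions in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract.} We determine the nonzero exponents of the positive infinity harmonic functions $r^{-\beta}\psi(\sigma)$ which vanish on the lateral boundary of an arbitrary cone of $\R^N$. There are exactly two, and both are explicit functions of the inradius of the spherical section. We show that $\psi$ need not be unique up to a factor, even for a smooth section with a single largest inscribed cap. This answers a question of Bidaut-V\'eron, Garcia-Huidobro and V\'eron. Uniqueness does hold for convex cones and, for exponents other than $-1$, for generic $C^2$ cones. In these cones it extends to solutions which are not assumed to be separable.}

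\tableofcontents

\section{Introduction}

Let $N\ge2$, let $S\subsetneq S^{N-1}$ be a domain and let $C_S=\{r\sigma:r>0,\ \sigma\in S\}$. We consider positive viscosity solutions of
\begin{equation}\label{I1}
\Delta_\infty u:=D^2u(\nabla u,\nabla u)=0\ \text{ in }C_S,\qquad u=0\ \text{ on }\partial C_S\setminus\{0\}.
\end{equation}
If $u=r^{-\beta}\psi(\sigma)$ is such a solution, with $\beta\neq0$ and $\psi\in C(\overline S)$, we call $\beta$ an \emph{exponent} and $\psi$ a \emph{profile}. Equivalently, $\psi>0$ solves on the sphere
\begin{equation}\label{I2}
\Delta_\infty\psi+\beta(2\beta+1)|\nabla\psi|^2\psi+\beta^3(\beta+1)\psi^3=0\ \text{ in }S,\qquad\psi=0\ \text{ on }\partial S.
\end{equation}
A profile is \emph{normalized} if $\max\psi=1$. An exponent is \emph{simple} if it has only one normalized profile.

For the $p$-Laplacian with $p<\infty$, the analogous problem was treated by Porretta and V\'eron \cite{PV}, and Gkikas and V\'eron \cite{GV} proved simplicity in Lipschitz domains. For $p=\infty$, explicit solutions are known in circular cones \cite{Aro,Bh3,LS}. General cones were studied by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}. They obtained a positive and a negative exponent in every domain, characterized through an ergodic constant. They proved uniqueness of the exponent when $S$ is Lipschitz and satisfies the interior sphere condition, and they asked whether the exponents are simple.

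Let $\rho$ be the geodesic distance to $S^{N-1}\setminus S$ and let $R=\max\rho\in(0,\pi]$ be the inradius. The points where $\rho=R$ are the \emph{incentres} of $S$. Our first result needs no assumption on $S$.

\medskip\noindent{\bf Theorem A.} {\it Every domain $S\subsetneq S^{N-1}$ has exactly two exponents, $\beta_S$ and $-\mu_S$, where
\[
\beta_S=\frac{\pi^2}{4R(\pi+R)},\qquad
\mu_S=\begin{cases}\dfrac{\pi^2}{4R(\pi-R)}&\text{if }R\le\pi/2,\\[2mm]1&\text{if }R\ge\pi/2.\end{cases}
\]
All profiles are Lipschitz continuous on $\overline S$.}\medskip

In particular, the formula for the negative exponent of a cap in \cite[Theorem C]{BGV} has to be restricted to openings at most $\pi/2$, in agreement with \cite{LS}. The question of simplicity has a negative answer.

\medskip\noindent{\bf Theorem B.} {\it Let $N\ge3$ and $0<R<\pi/2$. There is a $C^\infty$ domain of inradius $R$ in which each exponent has a continuum of normalized profiles. It can be chosen diffeomorphic to a ball, and it can also be chosen with exactly one incentre.}\medskip

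Such domains are exceptional, and they are never convex.

\medskip\noindent{\bf Theorem C.} {\it The $C^2$ domains for which $\beta_S$ is simple form a dense $G_\delta$ set for the $C^2$ topology. The same holds for $-\mu_S$ among the $C^2$ domains with $R<\pi/2$.}

\medskip\noindent{\bf Theorem D.} {\it If $C_S$ is convex, both exponents are simple and the logarithms of the profiles are concave along geodesics.}\medskip

Finally, when the exponent is simple, separability need not be assumed.

\medskip\noindent{\bf Theorem E.} {\it Let $S$ be a Lipschitz domain and let $\beta\ne-1$ be a simple exponent, with profile $\psi$. Let $u\in C(\overline{C_S}\setminus\{0\})$ be a positive solution of \eqref{I1} which tends to $0$ at infinity if $\beta>0$, and at the origin if $\beta<0$. Then $u$ is a multiple of $r^{-\beta}\psi$.}\medskip

Theorem E covers all convex cones, except for the exponent $-1$ of the half-space, which is treated in \cite{Bh1}. For the exponent $1/3$ of the half-space, Bhattacharya \cite{Bh2} proved that any two such solutions are comparable; Theorem E shows that they are proportional. We do not obtain a geometric description of all the domains with simple exponents. By Theorems B and D, the set of incentres cannot provide one.

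Several ideas come from earlier work. The logarithmic change of unknown is that of \cite{PV,BGV}. The barriers in Theorem A are spherical analogues of those used by Blanc \cite{Bl} to compute the Euclidean eigenvalue of the normalized infinity Laplacian. Dumbbells were used by Hynd, Smart and Yu \cite{HSY} for infinity ground states, which solve a different equation. The proof of Theorem D adapts the envelope method of Alvarez, Lasry and Lions \cite{ALL}, applied to the Euclidean infinity Laplacian in \cite{CrF}, and combines it with a deformation of the domain in the spirit of \cite{CF}. The barrier in Theorem E comes from the hodograph reduction of the planar equation to the heat equation, for which see \cite{Aro,Xu}.

\section{The general case}

We write $\ell$ for the geodesic distance and $B_t(x)$ for the open cap of centre $x$ and radius $t$. Until the end of Section 4, $\nabla$ and $\Delta_\infty$ act on the sphere.

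The one-sided viscosity inequalities for $u=r^{-\beta}\psi$ and for $\psi$ are equivalent. Indeed, a test function $\phi$ for $\psi$ gives the test function $r^{-\beta}\phi$ for $u$. Conversely, given a test function $\Phi$ for $u$, one restricts $r^\beta\Phi$ to a hypersurface $r=r(\sigma)$ tangent to the gradient of $\Phi$. If this gradient is radial, one compares $\Phi$ with $u$ along the ray.

If $-1<\beta<0$, a constant test function at a maximum of $\psi$ shows that there is no profile. For the other $\beta\ne0$, define $a\ge b\ge0$ by $\{a^2,b^2\}=\{\beta^2,\beta(\beta+1)\}$, so that $b=0$ only for $\beta=-1$. With $w=-\ln\psi$ and $G(p)=(p^2+a^2)(p^2+b^2)$, problem \eqref{I2} becomes
\begin{equation}\label{E}
\E(w):=\Delta_\infty w-G(|\nabla w|)=0\ \text{ in }S,\qquad w\to\infty\ \text{ at }\partial S.
\end{equation}
\emph{Subsolution} means $\E\ge0$ and \emph{supersolution} means $\E\le0$, in the viscosity sense. Both are continuous unless otherwise stated. A \emph{normalized solution} is a solution of \eqref{E} with minimum $0$.

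\subsection{The radial problem}

Define $W:[0,T)\to[0,\infty)$ by $W(0)=0$ and
\[
t=\int_0^{W'(t)}\frac{q^2\,dq}{G(q)},\qquad T=\int_0^\infty\frac{q^2\,dq}{G(q)}=\frac{\pi}{2(a+b)}.
\]
Then $W$ is convex and increasing, $W'(0)=0$, and $W'^2W''=G(W')$ on $(0,T)$. The integral also gives
\begin{equation}\label{W}
W'(T-d)\le1/d,\qquad e^{-W(T-d)}\sim c_0d\ \text{ as }d\to0,
\end{equation}
with $c_0>0$. If $b>0$, then $W(t)\sim ct^{4/3}$ as $t\to0$, with $c>0$. The functions $W(t_0\pm\ell(\cdot,x))$ are classical solutions of $\E=0$ wherever $0<\ell(\cdot,x)<\pi$ and the argument lies in $(0,T)$.

\subsection{Two-sided estimates}

For an increasing $C^2$ function $\Phi$ and $p=|\nabla w|$, one has
\begin{multline}\label{Phi}
\E(\Phi(w))=\Phi'^3\E(w)+\Phi'^2p^4(\Phi''+\Phi'-\Phi'^2)\\
+(\Phi'-1)\big((a^2+b^2)\Phi'^2p^2+a^2b^2(\Phi'^2+\Phi'+1)\big).
\end{multline}

\begin{lemma}\label{comp}
Let $w$ be a subsolution and $v$ a supersolution in an open set $\Omega\subsetneq S^{N-1}$, with $\limsup(w-v)\le0$ at every point of $\partial\Omega$. If $b>0$, or if one of the two functions is $C^2$ without critical points, then $w\le v$.
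\end{lemma}
\begin{proof}
Otherwise there is $\Omega'\Subset\Omega$ such that $\max_{\overline{\Omega'}}(w-v)$ is not attained on $\partial\Omega'$. For $\Phi(s)=-\ln(e^{-s}+\eps)$ the second term of \eqref{Phi} vanishes and $\Phi'-1$ has the sign of $-\eps$. We may replace $v$ by $\Phi(v)$ with $\eps>0$ small, or $w$ by $\Phi(w)$ with $\eps<0$ small, and keep the property of $\Omega'$. If the replaced function is $C^2$ without critical points, its inequality becomes strict. This contradicts the viscosity inequality of the other function.

If $b>0$, we may thus assume $\E(v)\le-c<0$ in $\Omega'$. For large $j$, the function $w(x)-v(y)-j\ell(x,y)^2$ has an interior maximum in $\Omega'\times\Omega'$, at two nearby points. Apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at these points. For each $\delta>0$ it gives limiting jets $(\xi,X)$ of $w$ and $(\xi',Y)$ of $v$ with $\operatorname{diag}(X,-Y)\le A+\delta A^2$, where $A$ is the Hessian of $j\ell^2$. The vector $\zeta=(\xi,\xi')$ slides both points at the same speed along their geodesic, so $|\xi|=|\xi'|$ and $A(\zeta,\zeta)=0$. Hence $c\le X(\xi,\xi)-Y(\xi',\xi')\le\delta|A\zeta|^2$, which is false for small $\delta$.
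\end{proof}

\begin{lemma}\label{est}
{\rm(i)} Let $w$ be a subsolution in $S$, $x\in S$ and $0<d\le\min\{\rho(x),T\}$. Then
\begin{equation}\label{up}
w\le w(x)+W(T-d+\ell(\cdot,x))-W(T-d)\quad\text{in }B_d(x).
\end{equation}
Hence $w$ is locally Lipschitz, $|\nabla w|\le1/\rho$, and $w$ is locally constant in $\{\rho>T\}$.

{\rm(ii)} Let $v\ge0$ be a supersolution in $S$ which tends to $\infty$ at $\partial S$. Then $v\ge W(T-\rho)$ in $\{\rho<T\}$.
\end{lemma}
\begin{proof}
(i) For $d<\min\{\rho(x),T\}$, apply Lemma \ref{comp} in $B_d(x)\setminus\{x\}$; then let $d$ increase. The consequences follow from \eqref{W} and $W'(0)=0$.

(ii) For $z\in\partial S$ and $d<T$, compare $v$ with $W(d-\ell(\cdot,z))$ in $S\cap B_d(z)$. This set can contain $-z$ only if $b>0$. At that point the barrier has a conical minimum, so it has no test function from above. Let $d\to T$ and take the supremum over $z$.
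\end{proof}

\begin{lemma}\label{perron}
Let $\underline w$ be a subsolution in $S$ and let $\overline w:S\to(-\infty,\infty]$ be a lower semicontinuous supersolution, with $\underline w\le\overline w\not\equiv\infty$. Then $\E(w)=0$ has a solution with $\underline w\le w\le\overline w$.
\end{lemma}
\begin{proof}
By Lemma \ref{est}(i) and connectedness, the supremum of the subsolutions below $\overline w$ is finite and locally Lipschitz. It is a solution by the usual Perron argument \cite[Section 4]{CIL}.
\end{proof}

\subsection{Proof of Theorem A}

{\it Step 1: Necessary conditions.} Let $w$ be a normalized solution. By Lemma \ref{est}(ii), $\rho\ge T$ at its minimum points, so $R\ge T$. If $R>T$, then $w$ is constant on some open set by Lemma \ref{est}(i), which forces $G(0)=0$. Thus either $b>0$ and $T=R$, or $\beta=-1$ and $R\ge\pi/2$.

For $\beta>0$, the equation $T=R$ reads $\beta+\sqrt{\beta(\beta+1)}=\pi/(2R)$, and its only solution is $\beta_S$. For $\beta=-\mu<-1$ it reads $\mu+\sqrt{\mu(\mu-1)}=\pi/(2R)$. This is solvable only if $R<\pi/2$, and then $\mu=\mu_S$.

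\smallskip\noindent{\it Step 2: Existence.} Let $\beta$ be $\beta_S$ or $-\mu_S$, and let $\sigma_0$ be an incentre. Put $\underline w=W((T-\rho)_+)$. Put $\overline w=W(\ell(\cdot,\sigma_0))$ in $B_T(\sigma_0)$ and $\overline w=\infty$ elsewhere. Then $\underline w\le\overline w$. The function $\overline w$ is a supersolution, since a test function at $\sigma_0$ has zero gradient.

At a point where $\rho<T$, the function $\underline w$ is touched from below by the classical solution $W(T-\ell(\cdot,z))$, where $z$ is a nearest boundary point. So the subsolution inequality holds there. At a point where $\rho\ge T$, a test function from above has zero gradient. If $b=0$ this suffices, because $G(0)=0$. If $b>0$ there is no such test function, because $\rho=T$ at the point and $\underline w$ grows like $t^{4/3}$ towards a nearest boundary point. Lemma \ref{perron} now gives a normalized solution which vanishes at $\sigma_0$.

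Finally, Lemma \ref{est} and \eqref{W} give $|\nabla\psi|\le\psi/\rho\le C$ for every profile.\qed

\medskip From now on, unless otherwise stated, $\beta$ is an exponent different from $-1$. Thus $b>0$ and $T=R$. By Lemma \ref{est}, a normalized solution $w$ vanishes only at incentres, and if $w(\sigma_0)=0$, then
\begin{equation}\label{two}
w\ge W(R-\rho)\ \text{ in }S,\qquad w\le W(\ell(\cdot,\sigma_0))\ \text{ in }B_R(\sigma_0).
\end{equation}

\begin{lemma}\label{cpt}
Let $S_j$ be domains with $\rho_j\to\rho$ uniformly on the sphere. Let $w_j$ be normalized solutions in $S_j$, for the exponents which have the sign of $\beta$. Then a subsequence converges locally uniformly in $S$ to a normalized solution $w$. Moreover $e^{-w_j}\to e^{-w}$ uniformly, when these functions are extended by $0$.
\end{lemma}
\begin{proof}
The exponents converge by Theorem A. Along a subsequence, minimum points of $w_j$ converge to an incentre of $S$. The gradient bound gives compactness, viscosity solutions are stable, and the first inequality in \eqref{two} controls the behaviour at the boundary.
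\end{proof}

\section{The smooth case}

\subsection{Proof of Theorem B}

{\it Step 1: The domain.} Let $o,e,n$ be orthonormal vectors and put
\[
\sigma_0=\cos R\;o-\sin R\;e,\qquad\sigma_1=\cos R\;o+\sin R\;e,\qquad D_i=B_R(\sigma_i).
\]
The two caps lie on opposite sides of $e^\perp$ and touch it only at $o$. For small $\delta>0$, choose a smooth domain $D$, diffeomorphic to a ball, with
\[
D_0\cup D_1\cup B_{3\delta}(o)\subset D\subset D_0\cup D_1\cup B_{4\delta}(o).
\]
Let $S=D\setminus K$, where $K$ is either empty or a closed cap contained in $D_1\cap B_\delta(o)$.

Suppose that $B\subset D$ is a cap of radius $R$. The set $B\setminus\overline{B_{4\delta}(o)}$ is connected, so it lies in one of the $D_i$. If $B\ne D_i$, then $B\setminus D_i$ has diameter $2R$ and is contained in $\overline{B_{4\delta}(o)}$, which is absurd. Hence $S$ has inradius $R$, and $\sigma_0$ is its only incentre when $K\ne\emptyset$.

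\smallskip\noindent{\it Step 2: Subsolutions.} Let $\theta$ be the distance to the great sphere $S^{N-1}\cap n^\perp$. The band $\{\theta<R\}$ contains $S$, and $W(\theta)$ is a subsolution in it by Step 2 of the proof of Theorem A. For $H\in[7,8]$ put
\[
\underline w_H=\begin{cases}W(R-\rho)&\text{where }\sigma\cdot e\le0,\\ \max\{W(R-\rho),\,H+W(\theta)\}&\text{where }\sigma\cdot e>0.\end{cases}
\]
On $S\cap e^\perp$ we have $\theta\le4\delta$ and $\rho\le8\delta$. For small $\delta$ it follows that $W(R-\rho)>8+W(\theta)$ there, so $\underline w_H$ is a subsolution. Lemma \ref{perron} gives a normalized solution $w^*\ge\underline w_8$ with $w^*\le W(\ell(\cdot,\sigma_0))$ in $D_0$.

\smallskip\noindent{\it Step 3: Supersolutions.} On $\Sigma=\partial B_{2\delta}(o)$ we have $\rho\ge\delta$. Since $N\ge3$, any two points of $\Sigma$ are joined in $\Sigma$ by an arc of length at most $2\pi\delta$. One point of $\Sigma$ lies at distance $R-2\delta$ from $\sigma_0$. The gradient bound therefore gives
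\[
w^*\le W(R-2\delta)+2\pi<H+W(\ell(\cdot,\sigma_1))\quad\text{on }\Sigma\cap D_1.
\]
Define $\overline w_H=\min\{w^*,H+W(\ell(\cdot,\sigma_1))\}$ in $D_1\setminus\overline{B_{2\delta}(o)}$, and $\overline w_H=w^*$ in the rest of $S$. By the last inequality, this is a continuous supersolution. It is nonnegative and tends to $\infty$ at $\partial S$, so $\overline w_H\ge W(R-\rho)$ by Lemma \ref{est}(ii). Since $w^*\ge\underline w_8$ and $\theta\le\ell(\cdot,\sigma_1)$, we conclude that $\overline w_H\ge\underline w_H$.

Lemma \ref{perron} yields a solution $w_H$ between these two functions. It satisfies $w_H(\sigma_0)=0$ and $w_H(\sigma_1)=H$, so the normalized profiles $e^{-w_H}$, $7\le H\le8$, are distinct. A single small $\delta$ serves for both exponents.\qed

\subsection{Proof of Theorem C}

By Lemma \ref{cpt}, the diameter of the set of normalized profiles in the uniform norm is an upper semicontinuous function of $S$. Its zero set is therefore a $G_\delta$. It remains to prove density.

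\smallskip\noindent{\it Step 1: A monotone family.} Let $S$ be of class $C^2$, let $\sigma_0$ be an incentre and let $B=B_R(\sigma_0)$. Choose a smooth vector field $Y$ pointing strictly into $S$ along $\partial S$, and a smooth function $\chi\ge0$ whose zero set is $\overline B$. Let $S_t$ be the image of $S$ under the flow of $\chi Y$ at time $t$. Then $S_t\to S$ in $C^2$ as $t\to0$, and
\[
B\subset S_{t'}\subset S_t,\qquad\overline{S_{t'}}\subset S_t\cup\overline B\qquad(0\le t<t').
\]
All the $S_t$ have inradius $R$. For $t>0$, a cap of radius $R$ contained in $S_t$ touches $\partial S$, necessarily at a point of $\partial B$. Both caps are tangent to $\partial S$ at this point, so they coincide. Thus all normalized solutions in $S_t$ vanish at $\sigma_0$.

\smallskip\noindent{\it Step 2: Ordering of the solutions.} Let $0<t<t'$, and let $w,w'$ be normalized solutions in $S_t,S_{t'}$. We claim that $w\le w'$. By Lemma \ref{comp} it suffices to study $w-w'$ near a point $z\in\partial S_t\cap\partial S_{t'}\subset\partial B$.

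Fix a small $d>0$. For $x\in S_{t'}$ near $z$, let $y$ be the point with $\rho_t(y)=d$ on the normal to $\partial S_t$ through $x$. By \eqref{two} for $w'$, and \eqref{up} for $w$ at $y$,
\[
w(x)-w'(x)\le w(x)-W(R-\rho_t(x))\le w(y)-W(R-d).
\]
As $x\to z$, the point $y$ tends to a point at distance $R-d$ from $\sigma_0$. The limit of the right-hand side is nonpositive by \eqref{two}, which proves the claim.

\smallskip\noindent{\it Step 3: End of the proof.} Suppose that $S_t$, $t>0$, has two normalized profiles. Choose a point $\sigma$ in a fixed countable dense set, and a rational number strictly between their values at $\sigma$. By Step 2, different values of $t$ give different pairs. So the exponent of $S_t$ is simple for all but countably many $t$.\qed

\section{The convex case}

In this section $C_S$ is convex, so $S$ lies in an open hemisphere. Convexity of functions is understood along geodesics. If $S$ is a cap, the two bounds in \eqref{two} coincide, also for the exponent $-1$ of the hemisphere, and Theorem D follows. We may therefore assume $N\ge3$ and $R<\pi/2$. Then $b>0$ and $a+b>1$, so
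\begin{equation}\label{ab}
a^2+b^2>1/2.
\end{equation}
We have $\sin\rho(\sigma)=\min\sigma\cdot n$, where $n$ runs over the unit vectors of the dual cone. It follows that $\rho$ is concave, that $W(R-\rho)$ is convex, and that $S$ has a single incentre $\sigma_0$.

\subsection{Convex solutions}

\begin{lemma}\label{aff}
A convex supersolution $v$ is differentiable. If $v$ is affine on a segment of $S$, then $\nabla v$ is tangent to this segment.
\end{lemma}
\begin{proof}
Suppose that $v$ has two subgradients $\eta_0\ne\eta_1$ at $x$. Choose $\eta$ strictly between them with $\eta\cdot(\eta_1-\eta_0)\ne0$. For every $K>0$ and all small $h$,
\[
v(\exp_xh)\ge v(x)+\eta\cdot h+K\big((\eta_1-\eta_0)\cdot h\big)^2.
\]
This contradicts $\E(v)\le0$ for large $K$. Hence $v$ is differentiable.

Let $v$ be affine on $\gamma$, parametrized by arclength $s$, and let $A$ be a skew-symmetric matrix. The quotient $\tau^{-1}(v(e^{\tau A}\gamma)-v(\gamma))$ is convex in $s$ for $\tau>0$ and concave for $\tau<0$. So $\nabla v(\gamma)\cdot A\gamma$ is affine. If $n$ is orthogonal to the plane of $\gamma$, we deduce that $(\nabla v\cdot n)\cos s$ and $(\nabla v\cdot n)\sin s$ are both affine. This forces $\nabla v\cdot n=0$.
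\end{proof}

\begin{proposition}\label{uniq}
If there is a convex normalized solution $v$, it is the only normalized solution.
\end{proposition}
\begin{proof}
{\it Step 1: Perturbation of $v$.} Convexity gives $|\nabla v|\ge v/\pi$. Let $\Lambda_\eps$ be the dilation by $e^\eps$ in stereographic coordinates centred at $\sigma_0$. It is conformal, with a factor $e^f$ such that $\|f\|_{C^1}=O(|\eps|)$. For $\phi\in C^2$, $\tilde\phi=\phi\circ\Lambda_\eps$ and $p=|\nabla\tilde\phi|$, we have
\[
p=e^f|\nabla\phi|\circ\Lambda_\eps,\qquad\Delta_\infty\tilde\phi=e^{4f}(\Delta_\infty\phi)\circ\Lambda_\eps+p^2\,\nabla f\cdot\nabla\tilde\phi.
\]
The terms in $p^4$ cancel, and so
\[
\E(\tilde\phi)=e^{4f}\E(\phi)\circ\Lambda_\eps+O\big(|\eps|(1+p^3)\big).
\]

Let $\kappa\ge1$ be a nonincreasing $C^1$ function on $[0,\infty)$, and put $\Phi(s)=s+\eps\int_0^s\kappa$. When $|\eps|$ is so small that $\frac12\le\Phi'\le2$, formula \eqref{Phi} gives
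\[
\E(\Phi(\tilde\phi))=\Phi'^3e^{4f}\E(\phi)\circ\Lambda_\eps+\eps\,\Xi,\qquad\Xi\le-\tfrac18p^4(\kappa-\kappa')+C\kappa(1+p^3),
\]
with $C$ independent of $\kappa$ and $\eps$. If $\phi$ touches $v$, then $p\ge s/4$ at the corresponding point, where $s$ is the value of $v_\eps:=v\circ\Lambda_\eps$. Given $\delta>0$, choose $\kappa$ such that
\[
1-\kappa'(s)/\kappa(s)>8C\big((4/s)^4+4/s\big)\quad\text{for }s\ge\delta.
\]
This is possible with $\kappa=1$ for large $s$. Then $\Xi<0$. Hence, in $\{v_\eps>\delta\}$, the function $\Phi(v_\eps)$ is a supersolution for small $\eps>0$ and a subsolution for small $\eps<0$.

\smallskip\noindent{\it Step 2: Comparison.} Let $w$ be a normalized solution. For $\eps>0$ we have $\Lambda_\eps^{-1}\overline S\subset S$, and $\Phi(v_\eps)$ tends to $\infty$ at the boundary of $\Lambda_\eps^{-1}S$. Also $\{v_\eps\le\delta\}\subset\{v\le\delta\}$. Lemma \ref{comp} gives
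\[
w\le\Phi(v_\eps)+\max_{\{v\le\delta\}}w\quad\text{in }\Lambda_\eps^{-1}S.
\]
For $\eps<0$, the function $\Phi(v_\eps)$ is bounded in $S$, and the same lemma gives $\Phi(v_\eps)\le w+\delta$. Let $\eps\to0$ and then $\delta\to0$. The sets $\{v\le\delta\}$ shrink to $\sigma_0$, where $w$ vanishes, so $w=v$.
\end{proof}

\subsection{The two-point envelope}

We first need a steepest descent estimate, of the kind introduced in \cite{CEG}.

\begin{lemma}\label{desc}
Let a supersolution $v$ be touched from below at $x$ by a $C^2$ function with gradient $\eta\neq0$, and define $t_0$ by $W'(t_0)=|\eta|$. Then
\begin{equation}\label{sd}
\min_{\partial B_t(x)}v\le v(x)+W(t_0-t)-W(t_0)\quad\text{for }0<t<\min\{t_0,\rho(x)\}.
\end{equation}
Moreover, as $\tau\uparrow0$, there are tangent vectors $h=\tau\eta+o(\tau)$ such that
\begin{equation}\label{sd2}
v(\exp_xh)\le v(x)+\eta\cdot h+\tfrac12\tau^2G(|\eta|)+o(\tau^2).
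\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{sd} fails. Then there is $t_1\in(t,t_0)$ such that, for all $y$ near $x$,
\[
v\ge v(y)+W(t_1-\ell(\cdot,y))-W(t_1)\quad\text{on }\partial B_t(y).
\]
By Lemma \ref{comp} this holds in $B_t(y)$. Evaluating at $x$ gives $v(y)\le v(x)+W'(t_1)\ell(x,y)$, and hence $|\eta|\le W'(t_1)<W'(t_0)$, a contradiction.

Now take $t=|\tau||\eta|$, and let $\exp_xh$ realize the minimum in \eqref{sd}. Taylor's formula for $W$ and the inequality $-t|\eta|\le\eta\cdot h$ give \eqref{sd2}. The test function gives $\eta\cdot h\le-t|\eta|+O(t^2)$, and so $h=\tau\eta+o(\tau)$.
\end{proof}

For $y_0,y_1\in S$ and weights $\lambda_0,\lambda_1\ge0$ with sum $1$, let $z(y_0,y_1,\lambda)$ be the point of the segment $[y_0,y_1]$ at distance $\lambda_1\ell(y_0,y_1)$ from $y_0$. For a normalized solution $v$ put
\[
\hat v(z)=\inf\{\lambda_0v(y_0)+\lambda_1v(y_1):z(y_0,y_1,\lambda)=z\}.
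\]
Then $W(R-\rho)\le\hat v\le v$, and $\hat v=v$ if and only if $v$ is convex. Along a sequence of competitors for which one weight tends to $0$, the lower limit is at least $v(z)$. Along a sequence with bounded values and weights bounded away from $0$, the endpoints stay in a compact subset of $S$. It follows that $\hat v$ is lower semicontinuous. It also follows that, where $\hat v<v$, the infimum is attained with $y_0\ne y_1$ and $\lambda_0\lambda_1>0$.

The next lemma says that $\hat v$ can fail to be a supersolution only along long segments which are transversal to its gradient.

\begin{lemma}\label{env}
Let $\phi\in C^2$ touch $\hat v$ from below at $z$, with $\E(\phi)(z)>0$. Then $\hat v(z)<v(z)$. Let $[y_0,y_1]$ be a minimizing segment, of length $L$. Write $\nabla\phi(z)=\alpha e+\nu n$, where $e$ is the unit tangent of the segment and $n$ is a unit vector orthogonal to its plane. Then:

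{\rm(i)} $v(y_1)-v(y_0)=\alpha L$, and $v$ is touched from below at $y_0$ by a $C^2$ function whose gradient $\eta_0$ satisfies $|\eta_0|^2\ge\alpha^2+\nu^2$;

{\rm(ii)} $L>2/5$;

{\rm(iii)} if $L\le L_1<\pi$, then $|\alpha|\nu^2\ge c(L_1)a^2b^2$, with $c(L_1)>0$.
\end{lemma}
\begin{proof}
{\it Step 1: First variation.} If $\hat v(z)=v(z)$, then $\phi$ touches $v$ from below, which is impossible. Note also that $\nabla\phi(z)\ne0$. The function
\[
\Theta(y_0',y_1',\lambda')=\lambda_0'v(y_0')+\lambda_1'v(y_1')-\phi(z(y_0',y_1',\lambda'))
\]
has a local minimum, equal to $0$, at $(y_0,y_1,\lambda)$. Varying $\lambda'$ gives $v(y_1)-v(y_0)=\alpha L$. A displacement of $y_i$ is transmitted to $z$ with the factor $\lambda_i$ along the segment, and with the factor $\sin(\lambda_iL)/\sin L$ across it. Hence $v$ is touched from below at $y_i$ with gradient
\[
\eta_i=\alpha e+k_i\nu n,\qquad k_i=\frac{\sin(\lambda_iL)}{\lambda_i\sin L}>1.
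\]
This proves (i). It also shows that the $C^2$ function
\[
\Psi(h_0,h_1,\lambda')=\sum_i\lambda_i'\big(v(y_i)+\eta_i\cdot h_i\big)-\phi\big(z(\exp_{y_0}h_0,\exp_{y_1}h_1,\lambda')\big)
\]
vanishes at $(0,0,\lambda)$ together with its differential.

\smallskip\noindent{\it Step 2: Second variation.} Parametrize the great circle through the segment by arclength, with $\gamma(0)=z$ and $\gamma(s_i)=y_i$. Then $v(y_i)=\phi(z)+\alpha s_i$. Let $J$ solve $J''+J=0$ with $J(s_i)=1/k_i$. We have $J(0)=\sum\lambda_ik_iJ(s_i)=1$. For a function $g$ on $[s_0,s_1]$ write
\[
[g]=g(0)-\lambda_0g(s_0)-\lambda_1g(s_1).
\]

Use the coordinates $(s,q)\mapsto(\gamma(s)+qn)/\sqrt{1+q^2}$ on the $2$-sphere containing $\gamma$ and $n$. The metric is
\[
(1+q^2)^{-1}ds^2+(1+q^2)^{-2}dq^2,
\]
so these coordinates agree to second order with normal coordinates at each point of $\gamma$. The curve $q=\tau\nu J(s)$ is a great circle. Since $(JJ')'=J'^2-J^2$, it has an arclength parameter
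\[
l_\tau(s)=s+\tfrac12\tau^2\nu^2JJ'(s)+O(\tau^4).
\]
On this circle take the points $y_i(\tau)=\exp_{y_i}h_i(\tau)$ with abscissae $s_i(\tau)=s_i+\tau\alpha/k_i^2$, and the point $z(\tau)$ with abscissa $\tau\alpha$. Their initial velocities are $\eta_i/k_i^2$ and $\nabla\phi(z)$. Taylor's formula gives
\begin{align*}
v(y_i)+\eta_i\cdot h_i(\tau)&=\phi(z)+\alpha l_\tau(s_i(\tau))+\tau\nu^2+\tfrac12\tau^2\alpha\nu^2JJ'(s_i)+o(\tau^2),\\
\phi(z(\tau))&=\phi(z)+\alpha l_\tau(\tau\alpha)+\tau\nu^2+\tfrac12\tau^2\big(\alpha\nu^2JJ'(0)+\Delta_\infty\phi(z)\big)+o(\tau^2).
\end{align*}
Define $\lambda(\tau)$ by $z(\tau)=z(y_0(\tau),y_1(\tau),\lambda(\tau))$. The terms in $l_\tau$ then cancel in $\Psi$, and
\[
\Psi(h_0(\tau),h_1(\tau),\lambda(\tau))=-\tfrac12\tau^2\big(\Delta_\infty\phi(z)+\alpha\nu^2[JJ']\big)+o(\tau^2).
\]

Since the differential of $\Psi$ vanishes at $(0,0,\lambda)$, this expansion remains valid if $h_i(\tau)$ is changed by $o(\tau)$. For $\tau<0$ we may therefore replace $h_i(\tau)$ by the vector given by \eqref{sd2} with parameter $\tau/k_i^2$. From $\Theta\ge0$ we obtain
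\[
\Delta_\infty\phi(z)+\alpha\nu^2[JJ']\le\sum_i\lambda_ik_i^{-4}G(|\eta_i|).
\]
The function $(\nu^2+(\alpha^2+a^2)J^2)(\nu^2+(\alpha^2+b^2)J^2)$ equals $k_i^{-4}G(|\eta_i|)$ at $s_i$ and $G(|\nabla\phi(z)|)$ at $0$. With $g=(2\alpha^2+a^2+b^2)J^2+\alpha JJ'$, we conclude that
\begin{equation}\label{key}
0>-\E(\phi)(z)\ge\nu^2[g]+(\alpha^2+a^2)(\alpha^2+b^2)[J^4].
\end{equation}
Note that $[J^2]$ and $[J^4]$ are positive.

\smallskip\noindent{\it Step 3: End of the proof.} The function $J$ is positive on $[s_0,s_1]$ and has an interior maximum. If $L\le2/5$, it follows that $|J'|\le J\tan L\le J/2$. By \eqref{ab},
\[
g''=-2(2\alpha^2+a^2+b^2)(J^2-J'^2)-4\alpha JJ'\le-\big(3\alpha^2-2|\alpha|+\tfrac34\big)J^2<0.
\]
Hence $[g]\ge0$, which contradicts \eqref{key}. This proves (ii).

If $2/5<L\le L_1$, then $J$ and its derivatives are bounded in terms of $L_1$. So $[g]\ge\alpha[JJ']\ge-C|\alpha|\lambda_0\lambda_1$. Moreover
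\[
1-\frac1{k_i}\ge\frac{\sin(\lambda_iL)}{\lambda_iL}-\frac{\sin L}{L}\ge c(1-\lambda_i),
\]
so $[J^4]\ge c\lambda_0\lambda_1$. Now (iii) follows from \eqref{key}.
\end{proof}

\subsection{Proof of Theorem D}

By Proposition \ref{uniq}, it suffices to find a convex normalized solution. In a gnomonic chart, $S$ is an open convex set, and it is exhausted by bounded strictly convex ones. Convexity is preserved by the limit in Lemma \ref{cpt}. We may therefore assume that $S$ is bounded and strictly convex in the chart.

Let $S^t$, $0<t\le1$, be its homothetic images about an interior point. Let $I$ be the set of those $t$ for which $S^t$ has a convex normalized solution. By Lemma \ref{cpt}, $I$ is closed in $(0,1]$. We show that it is nonempty and open.

\smallskip\noindent{\it Step 1: Small domains.} By Lemma \ref{cpt}, $S^t$ has a normalized solution $v^t$ which maximizes $\int e^{-v^t}$. If $\hat v^t$ is a supersolution, Lemma \ref{perron} gives a normalized solution below $\hat v^t\le v^t$. Maximality then forces $\hat v^t=v^t$. Thus, if $t\notin I$, the situation of Lemma \ref{env} occurs for $v^t$. By (ii), $I$ contains every $t$ with $\operatorname{diam}S^t\le2/5$.

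\smallskip\noindent{\it Step 2: Openness.} Suppose that $t_j\to t\in I$ with $t_j\notin I$. By Lemma \ref{cpt} and Proposition \ref{uniq}, $v_j=v^{t_j}$ converges to the convex solution $v$ in $S^t$. Let $[y_0^j,y_1^j]$, $\alpha_j$, $\nu_j$ and $\eta_0^j$ be given by Lemma \ref{env}. The lengths of these segments lie between $2/5$ and $\operatorname{diam}S<\pi$.

On each segment, $v_j$ is at least the affine interpolant of its values at the ends, for otherwise a subsegment would give a smaller value of $\hat v_j$. Along a subsequence the segments converge to some $[y_0,y_1]\subset\overline{S^t}$. Its midpoint lies in $S^t$ by strict convexity. Hence $v_j(y_0^j)+v_j(y_1^j)$ is bounded, and \eqref{two} shows that $y_0,y_1\in S^t$.

In the limit, the convex function $v$ lies above its interpolant on $[y_0,y_1]$. So it is affine there, with slope $\alpha=\lim\alpha_j$. By Lemma \ref{aff}, $|\nabla v(y_0)|=|\alpha|$. The vectors $\eta_0^j$ are bounded by the gradient estimate. Passing to the limit in \eqref{sd}, and then letting the radius tend to $0$, we get
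\[
\limsup|\eta_0^j|\le|\nabla v(y_0)|=|\alpha|.
\]
By Lemma \ref{env}(i), $\nu_j\to0$. This contradicts Lemma \ref{env}(iii). Hence $I=(0,1]$.\qed

\section{The non-separable case}

We now work in $\R^N$. We use Jensen's theorem \cite{Je}: in a bounded open set, an infinity subharmonic function which is below an infinity superharmonic function on the boundary is below it everywhere. For an incentre $\sigma$ put
\[
U_\sigma=r^{-\beta}e^{-W(\ell(\cdot,\sigma))},\qquad\overline U=r^{-\beta}e^{-W(R-\rho)}.
\]
The function $U_\sigma$ is defined in the cone over $B_R(\sigma)$ and is infinity harmonic there. The function $\overline U$ is infinity superharmonic in $C_S$.

\subsection{Problem near the axis}

The following lemma takes the place of a strong comparison principle.

\begin{lemma}\label{axis}
Let $v\ge U_\sigma$ be continuous and infinity superharmonic in the cone over $B_R(\sigma)$. If $v>U_\sigma$ at a point $P$ of the ray $\R_+\sigma$, then $v>U_\sigma$ at every point of this ray where $|\nabla U_\sigma|<|\nabla U_\sigma(P)|$.
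\end{lemma}
\begin{proof}
{\it Step 1: Hodograph solutions.} In a meridian plane, take the first axis along the ray, oriented by $\nabla U_\sigma$. Let $e_\theta=(\cos\theta,\sin\theta)$. Let $H(q,\theta)$ be smooth and even in $\theta$, with $qH_q+H_{\theta\theta}=0$ on $Q=[q_0,q_2]\times[-\theta_0,\theta_0]$, where $q_0>0$ and $\theta_0<\pi/2$. Put
\[
X=H_qe_\theta+q^{-1}H_\theta e_\theta^\perp,\qquad\mathcal V=qe_\theta\cdot X-H,\qquad A=(H_\theta/q)_q.
\]
Then
\[
X_q=H_{qq}e_\theta+Ae_\theta^\perp,\qquad X_\theta=qAe_\theta,\qquad d\mathcal V=qe_\theta\cdot dX,
\]
and the Jacobian of $X$ is $-qA^2$. Assume that
\begin{equation}\label{hod}
\partial_qX_1>0\quad\text{and}\quad A_\theta<0\quad\text{on }Q.
\end{equation}
Then $A$ and $X_2$ have the sign of $-\theta$. For $\theta\ge0$, the function $X_1$ increases in $q$ and decreases in $\theta$. Its level sets are therefore connected, and $X_2$ is strictly monotone along them. So $X$ is injective.

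The function $V=\mathcal V\circ X^{-1}$ is $C^1$, with gradient $qe_\theta$. Off the axis it is smooth and infinity harmonic, because $q$ is constant along the curves $\theta\mapsto X(q,\theta)$, which are tangent to $\nabla V$. On the axis it is convex and its gradient is axial. By rotation about the axis, $V$ thus defines an infinity subharmonic function in a region of $\R^N$.

Let $m=\beta/(\beta+1)>0$ and $H_0=c\,q^m\cos(\sqrt m\,\theta)$, with $c(m-1)>0$. For $\theta=0$ we have $\partial_qX_1=-A_\theta=H_{qq}>0$, so \eqref{hod} holds if $\theta_0$ is small. The corresponding $V$ is homogeneous of degree $-\beta$, and we fix $c$ so that $V=r^{-\beta}$ on the ray. Write $V=r^{-\beta}e^{-f}$, with $f$ an even function of the polar angle. Then $f(0)=f'(0)=0$, and $f'^2f''=G(f')$ away from $0$. Hence $f=W$ and $V=U_\sigma$.

\smallskip\noindent{\it Step 2: The barrier.} Let $q_2=|\nabla U_\sigma(P)|$ and $0<q_0<q_1<q_*<q_2$. Take $\theta_0$ so small that, in addition, $v>U_\sigma$ on the rotated image of the side $q=q_2$ of $Q$. With $K=(\pi/2\theta_0)^2$, the function
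\[
Z=q^K\cos(\sqrt K\,\theta)-q_1^K
\]
solves $qZ_q+Z_{\theta\theta}=0$. It is negative on the three other sides of $Q$ and positive at $(q_*,0)$.

For small $\eps>0$, the function $H_\eps=H_0-\eps Z$ satisfies \eqref{hod}. Let $X^\eps$ and $V_\eps$ be the associated map and function. Since $U_\sigma$ is $C^1$, with gradient $qe_\theta$ at $X^0(q,\theta)$, we have
\[
(V_\eps-U_\sigma)\circ X^\eps=\eps Z+o(\eps)\quad\text{uniformly on }Q.
\]
Hence $V_\eps\le v$ on the boundary of the rotated image of $Q$, and so also inside it. The point $X^0(q_*,0)$ equals $X^\eps(q_\eps,0)$ with $q_\eps\to q_*$. For small $\eps$ we therefore have $v\ge V_\eps>U_\sigma$ at this point.
\end{proof}

\subsection{Proof of Theorem E}

We treat $\beta>0$. For $\beta<-1$ one exchanges the roles of $0$ and $\infty$: the function $M$ below is nondecreasing, the comparisons take place in $\{|x|<s\}$, and $s$ tends to $\infty$.

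Let $U=r^{-\beta}\psi$ with $\psi$ normalized, and fix an incentre $\sigma_0$. For a function $v$ write $v_s(x)=s^\beta v(sx)$. Comparison with the functions $c_1+c_2|x-z|$ gives two estimates. If $z\in\partial C_S$ and $|x-z|<d<|z|$, then
\begin{equation}\label{c1}
u(x)\le\frac{|x-z|}{d}\sup_{|x'-z|<d}u(x').
\end{equation}
If $|x-y|<d\le\dist(y,\partial C_S)$, then
\begin{equation}\label{c2}
u(x)\ge u(y)\Big(1-\frac{|x-y|}{d}\Big).
\end{equation}
The second estimate implies the Harnack inequality $|\nabla\ln u|\le1/\dist(\cdot,\partial C_S)$.

\smallskip\noindent{\it Step 1: Two-sided bounds.} The function $M(r)=\max_{|x|=r}u$ is nonincreasing. Let $\frac12\le t<s\le1$, and let $M(s)$ be attained at $s\sigma$. Since $S$ is Lipschitz, the Harnack inequality gives $M(s)\le C\rho(\sigma)^{-\kappa}u(\sigma_0)$, where $C$ and $\kappa$ depend only on $S$. By \eqref{c1}, $M(s)\le C\rho(\sigma)M(t)/(s-t)$. Thus
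\[
M(s)^{1+\kappa}\le Cu(\sigma_0)\Big(\frac{M(t)}{s-t}\Big)^{\kappa}.
\]
Iterating along the radii $\frac12+2^{-j-1}$, and then rescaling, we obtain the Carleson estimate $M(s)\le Cu(s\sigma_0)$ for all $s>0$.

Put $h(s)=u_s(\sigma_0)$. We now use \eqref{W}, \eqref{c1}, the Harnack inequality, and \eqref{c2} in balls tangent to the boundary of the cone over $B_R(\sigma_0)$. They give
\[
c\,h(s)U_{\sigma_0}\le u\le Ch(s)\overline U\quad\text{on }\{|x|=s\},
\]
each inequality holding where its barrier is defined. By comparison the same is true for $|x|\ge s$. Hence $c\le h(r)/h(s)\le C$ for all $r\ge s$, so $h$ is bounded above and away from $0$. With new constants,
\begin{equation}\label{bd}
cU_{\sigma_0}\le u\le C\overline U.
\end{equation}
By the Harnack inequality, the family $\{u_s\}$ is relatively compact for local uniform convergence on $\overline{C_S}\setminus\{0\}$.

\smallskip\noindent{\it Step 2: Homogeneous envelopes.} Let $v$ be a positive solution of \eqref{I1} satisfying \eqref{bd}. Put $\underline v=\inf_sv_s$ and $\overline v=\sup_sv_s$. These functions are homogeneous, continuous and positive. On $S$, the function $-\ln\underline v$ is a subsolution of $\E=0$, and $-\ln\overline v$ is a supersolution which tends to $\infty$ at $\partial S$. We claim that, for every incentre $\sigma$,
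\begin{equation}\label{sand}
\underline v(\sigma)\,U\le v\le\big(\max_S\overline v\big)\,U,
\end{equation}
and that the maximum is attained at an incentre.

Indeed, $w=-\ln(\underline v/\underline v(\sigma))$ satisfies $w\le W(\ell(\cdot,\sigma))$ by \eqref{up}. Lemma \ref{perron} gives a normalized solution between $\max\{w,W(R-\rho)\}$ and $W(\ell(\cdot,\sigma))$. By simplicity it is $-\ln\psi$. This proves the first inequality, and also that $U\ge U_\sigma$. Similarly, $-\ln(\overline v/\max_S\overline v)\ge W(R-\rho)$ by Lemma \ref{est}(ii), so it vanishes only at incentres. Lemma \ref{perron} then places $-\ln\psi$ below this function.

\smallskip\noindent{\it Step 3: A separable limit.} The set of limits of $u_s$ as $s\to0$ is nonempty, compact and invariant under all rescalings. By Zorn's lemma it contains a minimal nonempty compact invariant set $\mathcal M$. For an incentre $\sigma$, let $k(\sigma)=\min_{v\in\mathcal M}v(\sigma)$, and let $v\in\mathcal M$ attain this minimum. By \eqref{sand}, $v\ge k(\sigma)U_\sigma$, with equality at $\sigma$. By Lemma \ref{axis}, equality holds at $r\sigma$ for all $r\le1$.

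A limit of $v_s$ as $s\to0$ is therefore equal to $k(\sigma)r^{-\beta}$ on the whole ray $\R_+\sigma$. The elements of $\mathcal M$ with this property form a closed invariant set, so all elements of $\mathcal M$ have it. Thus $\underline v(\sigma)=\overline v(\sigma)=k(\sigma)$ for every $v\in\mathcal M$ and every incentre $\sigma$. Applying \eqref{sand} at an incentre where $\overline v$ is maximal, we get $v=kU$ for some $k>0$. Hence $u_{s_j}\to kU$ for some sequence $s_j\to0$.

\smallskip\noindent{\it Step 4: End of the proof.} Fix $\eps>0$. We claim that, for large $j$,
\begin{equation}\label{fin}
(k-\eps)U_{\sigma_0}\le u_{s_j}\le(k+\eps)\overline U\quad\text{on }\{|x|=1\}.
\end{equation}
Away from $\partial B_R(\sigma_0)$ and $\partial S$ respectively, this follows from $U_{\sigma_0}\le U\le\overline U$ and uniform convergence.

For $z\in\partial S$ we have $\sup_{|x-z|<d}U\le c_0d(1+o(1))$ as $d\to0$, uniformly in $z$, by \eqref{W}. Fix $d$ small and then take $j$ large. Then \eqref{c1} gives $u_{s_j}\le(k+\eps/2)c_0\rho$ near $\partial S$, and the upper bound follows from \eqref{W}.

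For $x$ near $\partial B_R(\sigma_0)$, let $y$ be the point at distance $d$ from the boundary of the circular cone, on the normal through $x$. Then $U(y)\ge U_{\sigma_0}(y)=c_0d(1+o(1))$. In the same way, \eqref{c2} gives $u_{s_j}(x)\ge(k-\eps/2)c_0\sin(R-\ell(x,\sigma_0))$, and the lower bound follows.

By comparison, \eqref{fin} extends to $|x|\ge1$. So the same inequalities hold for $u$ in $\{|x|\ge s_j\}$. Letting $j\to\infty$ and $\eps\to0$, we find $kU_{\sigma_0}\le u\le k\overline U$. Therefore $\underline u(\sigma_0)\ge k\ge\max_S\overline u$, and \eqref{sand} gives $u=kU$.\qed

\end{document}
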